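\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\calS}{\mathcal S}
\newcommand{\calF}{\mathcal F}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{Failure of homogenisation for random walks\\among evolving conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the discrete-time and the constant-speed random walk on $\Z^d$ among stationary, ergodic, time-dependent conductances. Biskup and Rodriguez posed the problem of extending the quenched invariance principle, known for the variable-speed walk, to these walks. We show that no such extension holds, even if all conductances lie in $[1,1+\delta]$ with $\delta>0$ arbitrarily small. In every dimension, we construct environments which are i.i.d.\ at each fixed time and in which the walk follows a prescribed process with small, stationary, ergodic increments, up to an error $(\log t)(\log\log t)^4$. In a variant which is mixing in time and has all lattice symmetries, the law of large numbers fails. In dimension one, the invariance principle fails even for edges evolving as independent copies of one ergodic process: both walks then move on Sinai's scale $(\log t)^2$.
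\end{abstract}

\tableofcontents

\section{Introduction}
Random conductances are a standard model for diffusion in a disordered medium. If they are constant in time, stationary, ergodic and uniformly elliptic, the rescaled walk converges to a Brownian motion, so that the microstructure is summarised by one effective diffusion matrix. It is then immaterial whether the particle jumps at integer times, at rate one, or at a rate given by the adjacent conductances, since the three walks are time changes of one another.

In many situations the medium evolves while the particle moves: pores dilate, gates open and close, and links of a network change their capacity. The three walks are then different models. Given conductances $a_t(e)>0$ on the nearest-neighbour edges of $\Z^d$, we study the two which are governed by
\begin{equation}\label{eq:P}
 P_t(x,y)=\frac{a_t(\{x,y\})}{\sum_{z\sim x}a_t(\{x,z\})},\qquad y\sim x.
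\end{equation}
The \emph{discrete-time walk} moves from $X_t$ to $X_{t+1}$ according to $P_t$. The \emph{constant-speed walk} jumps according to $P_t$ at the times $t$ of an independent Poisson process of rate one. The third walk, called \emph{variable-speed}, crosses an adjacent edge $e$ at rate $a_t(e)$.

For the variable-speed walk, Biskup and Rodriguez \cite{BR18} proved a quenched invariance principle with non-degenerate covariance in $d\ge2$. They assume that the conductances are bounded, stationary and jointly ergodic under space--time shifts, and they impose a moment condition which is automatic under uniform ellipticity. They point out that the constant-speed walk is not covered, and their Problem~1.6 asks for the extension to the discrete-time walk. They describe the treatment of these other time parametrisations as ``one of the most challenging open problems of this subject area''. The goal of this work is to answer the question in the negative, for both walks, and to show how far from Brownian motion they can be.

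\paragraph{Mathematical Approach and Contributions}
We first observe that translating an i.i.d.\ field of conductances by one lattice unit between two steps gives the walk a drift in the direction of the translation. The translated field is again i.i.d., so this drift cannot be detected at any single time. We arrange such translations into repelling walls on infinitely many scales and let the walls move. In the frame of reference attached to a wall, an exponential supermartingale shows that the walk needs an exponentially long time to cross it.

For independent edges we use a second mechanism. The mean step between two random conductances is an antisymmetric bilinear form of their laws, and this form is non-degenerate. Hence there are pulsating edges for which the mean step at a site is a multiple of the sine of the phase difference of the two adjacent edges. Independent phases then produce a random potential.

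The main results hold for every $\delta>0$, with conductances in $[1,1+\delta]$, and for both walks.
\begin{itemize}
\item For every $d\ge1$ there is $\eps>0$ such that every $\eps$-Lipschitz process with stationary ergodic increments is followed by the walk in a suitable ergodic environment, up to an error $(\log t)(\log\log t)^4$ (Theorem~\ref{thm:shadow}). In particular, the walk may be confined to this scale. In discrete time it may also converge to a fractional Brownian motion of any index (Corollary~\ref{cor:fbm}).
\item For every $d\ge1$ there is a symmetric, time-mixing environment in which $X_t/t$ almost surely has a whole cube of limit points (Theorem~\ref{thm:nospeed}). The environment seen from the particle has no absolutely continuous invariant probability measure (Corollary~\ref{cor:inv}).
\item For $d=1$ there is an environment with independent, identically distributed and ergodic edge processes in which the displacement is of order $(\log t)^2$ (Theorems~\ref{thm:sinai} and~\ref{thm:csrw}).
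\end{itemize}
Division by $1+\delta$ does not affect \eqref{eq:P}. After this division, all our environments satisfy the hypotheses on the environment in \cite{BR18}, or their discrete-time analogues.

\paragraph{Literature}
Invariance principles for the variable-speed walk were proved in \cite{And14,ACDS18,BR18} and, for $d=1$, in \cite{Bis19,BP23}. They rely on the invariance of the counting measure, which is lost for \eqref{eq:P}. For general walks in dynamic environments, limit theorems are available under quantitative mixing assumptions, see for example \cite{DKL08,RV13,BHT20}. The constant-speed walk among conductances which are resampled independently from a common law was recently studied in \cite{CS26}.

The closest earlier work is that of Huang and Kumagai \cite{HK16}. They showed that Gaussian heat kernel bounds are unstable for both of our walks, using deterministic, uniformly elliptic conductances on $\Z$ which create a drift. Lemma~\ref{lem:two} is a random version of this effect. A non-zero velocity, however, only calls for a centring in the invariance principle, and it is ruled out by reflection symmetry. Our examples cannot be repaired in either way.

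Multi-scale environments violating the zero--one law for general, non-reversible walks were constructed in \cite{ZM01,BZZ06}. Randomly shifted grids on increasing scales were used for static, degenerate conductances in \cite{BBT16}. In the physics literature, ratchets with frozen disorder have been argued to show Sinai diffusion, see \cite{Rat96} and, for disordered ratchets in general, \cite[Section~6.8]{Rei02}. The laws in Lemma~\ref{lem:dice} are a variant of non-transitive dice. Sinai's theorem \cite{Sin82} was extended to walks with bounded jumps in \cite{BG08}. We need a perturbative version for unbounded jumps, which we prove directly.

\paragraph{Structure of the paper}
Section~\ref{sec:model} describes the environments used in arbitrary dimension. The drift and the estimate for a single wall are derived in Section~\ref{sec:apriori}, and the resulting behaviour of the walk is identified in Section~\ref{sec:macro}. Section~\ref{sec:indep} treats independent edges and can be read separately. The classical limit theorems that we use are stated in Appendix~\ref{app}.

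\paragraph{Notation}
The time set $\T$ is $\Z$ for the discrete-time walk and $\R$ for the constant-speed walk. Both start at $X_0=0$. The symbol $\P$ denotes the joint law of the environment and the walk, so an almost sure statement also holds for the quenched law in almost every environment. We write $e_1,\dots,e_d$ for the unit vectors and $|\cdot|$ for the maximum norm on $\R^d$. A \emph{clock of rate $\lambda$} is a Bernoulli subset of $\Z$ of density $\lambda$ if $\T=\Z$, and a Poisson process of intensity $\lambda$ if $\T=\R$. Constants $c,C>0$ may change from line to line.

\section{The microscopic model}\label{sec:model}
We fix $d\ge1$ and $\delta>0$. The construction involves two further parameters $h,\eps\in(0,1]$. They depend only on $d$, $\delta$ and $\T$, and they are chosen in Section~\ref{sec:apriori}.

\paragraph{Description of the local transport}
A \emph{fair field} is a family of independent random variables, indexed by the edges and uniform on $\{1,1+\delta\}$. A \emph{steering rule} is a tuple $u=(u_1,\dots,u_d)$ of functions $u_i\colon\R\to\{-1,0,1\}$. For two fields $\omega,\omega'$ and an edge $e=\{z,z+e_i\}$, we put $r=u_i(z_i+\frac12)$ and define
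\begin{equation}\label{eq:S}
 \calS_u(\omega,\omega')(e)=
 \begin{cases}
 \omega(e-re_i)&\text{if } r\ne0 \text{ and } u_i(z_i+\tfrac12-r)=r,\\
 \omega'(e)&\text{otherwise.}
 \end{cases}
\end{equation}
Thus values are translated along their own coordinate line, and vacancies are filled from $\omega'$. No entry of $\omega$ is used twice, because the value of $u_i$ at the source edge determines the target edge. Consequently,
\begin{equation}\label{eq:fair}
 \calS_u(\omega,\omega') \text{ is a fair field if } \omega,\omega' \text{ are independent fair fields.}
\end{equation}

\paragraph{Description of the evolving conductances}
Let $(u_t)_{t\in\T}$ be a measurable family of steering rules, which we call a \emph{steering field}. The following objects are chosen independently of it.

If $\T=\Z$, we take a clock $\Pi$ of rate $\frac12$ and independent fair fields $(\omega_t)_{t\in\Z}$, and set
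\[
 a_t=\begin{cases}
 \calS_{u_{t-1}}(\omega_{t-1},\omega_t)&\text{if } t-1\in\Pi \text{ and } t\notin\Pi,\\
 \omega_t&\text{otherwise.}
 \end{cases}
\]
If $\T=\R$, we take a clock $\Pi$ of rate $1/h$ and attach two independent fair fields $\omega_\tau,\omega'_\tau$ to each $\tau\in\Pi$. If $\tau^+$ is the next point of $\Pi$, we set $a_t=\omega_\tau$ on the first half of $[\tau,\tau^+)$ and $a_t=\calS_{u_\tau}(\omega_\tau,\omega'_\tau)$ on the second half.

In both cases, the intervals $[\tau,\tau^+)$ between consecutive points of $\Pi$ are called \emph{blocks}. Different blocks use independent fair fields, and a block uses only the steering rule at its initial time.

\paragraph{Assumptions on the motion}
The steering field is built from a process $Y\colon\T\to\R^d$ and a probability measure $\nu$ on $\R^d$. We consider two regimes.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} The process $Y$ has stationary ergodic increments, $Y_0=0$ and $|Y_t-Y_s|\le\eps|t-s|$. The measure $\nu$ is the point mass at $0$.
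\item\label{M2} We have $Y\equiv0$, and $\nu$ is the uniform distribution on $[-\eps,\eps]^d$.
\end{enumerate}

\paragraph{Description of the walls}
For $n\ge10$ let
\[
 L_n=(n!)^2,\qquad w_n=L_{n-1}=L_n/n^2,
\]
and let $\langle s\rangle_n\in[-L_n/2,L_n/2)$ denote the representative of $s\in\R$ modulo $L_n$. Let $\Pi^n$ be a clock of rate $e^{-2L_n}$. Each of its points carries independent marks $U$ and $W$, where $U$ is uniform on $[0,L_n)^d$ and $W$ has law $\nu$. These marked clocks are independent of each other and of $Y$. If $\tau$ is the last point of $\Pi^n$ in $(-\infty,t]$ and $U,W$ are its marks, the position of the $n$-th grid at time $t$ is
\begin{equation}\label{eq:Z}
 Z^n_t=U+(t-\tau)W+Y_t-Y_\tau .
\end{equation}
We call the level $n$ \emph{active} at $(t,i,s)$ if $|\langle s-Z^n_{t,i}\rangle_n|\le w_n$. If there is a largest active level $n$, we set
\begin{equation}\label{eq:u}
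 u_{t,i}(s)=\sgn\langle s-Z^n_{t,i}\rangle_n,
\end{equation}
and otherwise $u_{t,i}(s)=0$. Hence the conductances are transported away from the hyperplanes of each grid, within distance $w_n$ of them, and coarser grids take precedence.

\begin{lemma}[Properties of the environment]\label{lem:env}
In both regimes, the environment takes values in $\{1,1+\delta\}$ and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every $t\in\T$, the field $a_t$ is fair. If $\T=\Z$, the sequence $(a_t(e))_{t\in\Z}$ is also i.i.d.\ for every edge $e$.
\item It is stationary under space--time shifts and ergodic under time shifts alone. It is mixing under time shifts if the increments of $Y$ are mixing, in particular if $Y\equiv0$.
\item Its law is invariant under every signed permutation of the coordinates which preserves the law of $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We condition on $\Pi$ and on the steering field. The first claim in (i) is then \eqref{eq:fair}. For the second, note that $a_t(e)$ is either $\omega_t(e)$ or $\omega_{t-1}(e')$ with $e'\ne e$. Different times therefore use different independent variables.

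By \eqref{eq:Z}, the environment is a measurable function of two independent systems, and this function commutes with time shifts. The first system consists of the increments of $Y$. The second consists of all clocks, marks and fair fields, and it is mixing. The product of an ergodic and a mixing system is ergodic, the product of two mixing systems is mixing, and both properties pass to factors.

A spatial shift acts by shifting the fair fields and by translating the marks $U$ modulo $L_n$. This preserves their law, which completes (ii). Finally, \eqref{eq:S} and \eqref{eq:u} commute with signed permutations of the coordinates. These preserve the laws of the fair fields, of $W$, and of $U$ modulo $L_n$, which gives (iii).
\end{proof}

\section{Drift and a priori estimates}\label{sec:apriori}
In this section the steering field is deterministic. Later we apply the results conditionally on it.

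\subsection{The drift created by the transport}
\begin{lemma}[Two steps]\label{lem:two}
Let $\omega,\omega'$ be independent fair fields and $x\in\Z^d$. Suppose that $u_i\equiv r\in\{-1,1\}$ on $[x_i-2,x_i+2]$. Let the walk make one step from $x$ in the field $\omega$ and then one step in the field $\calS_u(\omega,\omega')$. Then its mean displacement in direction $e_i$ is $r\kappa_0$, where $\kappa_0>0$ depends only on $d$ and $\delta$.
\end{lemma}
\begin{proof}
By reflection we may assume $r=1$. The first step has mean zero, and it depends only on the values of $\omega$ on the edges at $x$. Let $y$ be its endpoint.

Suppose that $y\ne x+e_i$. In the transported field, neither of the two edges at $y$ parallel to $e_i$ then receives its value from an edge at $x$. Indeed, if $y=x-e_i$, these values come from further back on the same line or from $\omega'$. For the other $y$, the line through $y$ in direction $e_i$ does not contain $x$. No entry is used twice, so the two values are i.i.d.\ and independent of all other values involved in the two steps. Exchanging them shows that such $y$ contribute nothing to the mean.

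Now let $y=x+e_i$, and put $\alpha=\omega(\{x,x+e_i\})$ and $\beta=\omega(\{x-e_i,x\})$. In the transported field, $\{y,y+e_i\}$ carries $\alpha$ and $\{x,y\}$ carries $\beta$. Let $\Sigma$ be the sum of $\omega$ over the other $2d-2$ edges at $x$. Let $\Sigma'$ be the sum of the transported field over the other $2d-2$ edges at $y$. The latter edges lie on lines which do not contain $x$, so $\alpha,\beta,\Sigma,\Sigma'$ are independent. The mean displacement is therefore
\[
 \E\Big[\frac{\alpha}{\alpha+\beta+\Sigma}\cdot\frac{\alpha-\beta}{\alpha+\beta+\Sigma'}\Big]
 =\frac12\,\E\Big[\frac{(\alpha-\beta)^2}{(\alpha+\beta+\Sigma)(\alpha+\beta+\Sigma')}\Big]=:\kappa_0,
\]
where we symmetrised in $\alpha$ and $\beta$. In particular, $\kappa_0\ge\delta^2/(16d^2(1+\delta)^2)$.
\end{proof}

\begin{lemma}[One block]\label{lem:block}
There are $h\in(0,1]$ and $\kappa>0$ with the following property. Suppose that a block begins at time $\tau$, that $X_\tau=x$, and that $u_{\tau,i}\equiv r\in\{-1,1\}$ on $[x_i-2,x_i+2]$. Then, conditionally on the walk and the clock $\Pi$ up to time $\tau$, the mean of $r\,(X_{\tau^+}-X_\tau)\cdot e_i$ is at least $\kappa$.
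\end{lemma}
\begin{proof}
The length $\ell=\tau^+-\tau$ of the block and its fair fields are independent of the past.

Let $\T=\Z$. With probability $\frac12$ we have $\ell\ge2$, and the first two steps are those of Lemma~\ref{lem:two}. Every other step uses a new fair field and has mean zero. Thus we may take $\kappa=\kappa_0/2$.

Let $\T=\R$, and let $N',N''$ be the numbers of jumps in the two halves of the block. Given $\ell$, they are independent Poisson variables of mean $\ell/2$, independent of the fields. We condition on their values. If $N'N''=0$, the walk moves in a single fair field by \eqref{eq:fair}, and the mean vanishes by symmetry. If $N'=N''=1$, the mean is $\kappa_0$. In the remaining cases $N=N'+N''\ge3$, and the displacement is at most $N\le\frac12N(N-1)(N-2)$ in absolute value. As $\ell$ is exponential with mean $h$, the total mean is at least
\[
 \kappa_0\,\E\big[\tfrac14\ell^2e^{-\ell}\big]-\tfrac12\E[\ell^3]=\frac{\kappa_0h^2}{2(1+h)^3}-3h^3 .
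\]
This is positive for small $h$.
\end{proof}

From now on $h$ and $\kappa$ are as in Lemma~\ref{lem:block}, and we fix
\begin{equation}\label{eq:eps}
 \eps=\min\Big\{\frac14,\frac{\kappa}{2\E\ell}\Big\}.
\end{equation}

\subsection{Estimate for a moving wall}
\begin{lemma}[Crossing probability]\label{lem:wall}
There are $c_0\in(0,1]$ and $C$ with the following property. Let $w\ge10$ and $T\ge1$. Let $y\colon\T\to\R$ be $\eps$-Lipschitz with $y(0)\ge w$, and suppose that
\[
 u_{t,i}\equiv-1\quad\text{on }[y(t)-w,y(t))\qquad\text{for all }0\le t\le T.
\]
Then
\[
 \P\big(X_t\cdot e_i\ge y(t)\text{ for some }0\le t\le T\big)\le CTe^{-c_0w}.
\]
The reflected statement, for a wall on the left of the walk, holds as well.
\end{lemma}
\begin{proof}
We pass to the frame of the wall and write $D(t)=X_t\cdot e_i-y(t)$. Let $\tau_0<\tau_1<\dots$ be the points of $\Pi$ in $[0,\infty)$. We put $D_k=D(\tau_k)$ and let $\calF_k$ be generated by the walk and the clock up to time $\tau_k$. Note that $\sum_k\P(\tau_k\le T)\le CT$.

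Let $M_k$ be the length of the $k$-th block plus the number of steps made in it, and define $M_{-1}$ in the same way for $[0,\tau_0)$. Then $M_k$ bounds the oscillation of $D$ on $[\tau_k,\tau_{k+1}]$, and $M_{-1}$ bounds it on $[0,\tau_0]$. These variables have exponential tails, and $M_k$ is independent of $\calF_k$ for $k\ge0$. Hence, outside an event of probability at most $CTe^{-cw}$,
\begin{equation}\label{eq:M}
 M_{-1}\le w/8\qquad\text{and}\qquad M_k\le w/8\quad\text{whenever }\tau_k\le T.
\end{equation}

Let $I=[-3w/4,-w/4]$. On the event $\{\tau_k\le T,\ D_k\in I\}$, Lemma~\ref{lem:block} and \eqref{eq:eps} give
\[
 \E[D_{k+1}-D_k\mid\calF_k]\le-\kappa+\eps\,\E\ell\le-\kappa/2 .
\]
On the same event we obtain, for a sufficiently small constant $\gamma>0$,
\begin{equation}\label{eq:super}
 \E[e^{\gamma(D_{k+1}-D_k)}\mid\calF_k]\le1-\gamma\kappa/2+\gamma^2\,\E[M_0^2e^{\gamma M_0}]\le1 .
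\end{equation}

Assume now that \eqref{eq:M} holds and that $D(t)\ge0$ for some $t\le T$. Since $D\le-7w/8$ on $[0,\tau_0]$, we have $t>\tau_0$. The last point $\tau_j\le t$ satisfies $D_j\ge-w/8$. Let $l\le j$ be the first index with $D_l>-w/4$, and let $k\le l$ be the smallest index with $D_k,\dots,D_l\ge-3w/4$. Then $k\ge1$, and \eqref{eq:M} gives $D_k<-5w/8$. Moreover, $D_k,\dots,D_{l-1}\in I$ and $\tau_l\le T$.

For fixed $k$, the bound \eqref{eq:super} and optional stopping show that such a passage has probability at most $\P(\tau_k\le T)\,e^{-3\gamma w/8}$. Summation over $k$ completes the proof.
\end{proof}

\section{Identification of the macroscopic behaviour}\label{sec:macro}
We return to the random steering field \eqref{eq:u}. Let $W^n$ be the velocity mark of the last point of $\Pi^n$ in $(-\infty,0]$. The variables $W^n$ are independent with law $\nu$. We define
\[
 T_n=e^{c_0w_n/2}\quad\text{in regime \ref{M1}},\qquad T_n=\lfloor\sqrt n\rfloor L_n\quad\text{in regime \ref{M2}}.
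\]

\begin{lemma}[Confinement to the moving cells]\label{lem:cell}
In both regimes, almost surely for all sufficiently large $n$,
\begin{equation}\label{eq:cell}
 |X_t-Y_t-tW^n|\le L_n\qquad\text{for all }0\le t\le T_n .
\end{equation}
\end{lemma}
\begin{proof}
The vector $Z^m_0$ is uniform modulo $L_m$. Hence the conditions
\begin{equation}\label{eq:good}
 \Pi^m\cap[0,e^{L_m}]=\emptyset,\qquad |\langle Z^m_{0,i}\rangle_m|\ge4\sqrt m\,L_{m-1}\quad(i=1,\dots,d)
\end{equation}
fail with probability at most $2e^{-L_m}+8dm^{-3/2}$. By the Borel--Cantelli lemma, they hold for all $m\ge n_0$, where $n_0$ is almost surely finite. We condition on $Y$ and on all marked clocks $\Pi^m$. Let $n\ge n_0$ be so large that $T_n\le e^{c_0w_n/2}\le e^{L_n}$.

By \eqref{eq:good}, we have $Z^m_t=Z^m_0+tW^m+Y_t$ for $m\ge n$ and $0\le t\le T_n$. Fix $i$. Let $y_-(0)<0<y_+(0)$ be the two points of $Z^n_{0,i}+L_n\Z$ adjacent to $0$, and set
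\[
 y_\pm(t)=y_\pm(0)+(tW^n+Y_t)\cdot e_i .
\]
These functions are $\eps$-Lipschitz in both regimes, and $w_n\le|y_\pm(0)|\le L_n$.

We claim that no level $m>n$ is active at $(t,i,s)$ if $0\le t\le T_n$ and $y_-(t)\le s\le y_+(t)$. Indeed,
\[
 s-Z^m_{t,i}=-Z^m_{0,i}+\big(s-(tW^n+Y_t)\cdot e_i\big)+t\,(W^n-W^m)\cdot e_i .
\]
The second term is at most $L_n\le L_{m-1}$ in absolute value. The third vanishes in regime \ref{M1}, and it is at most $2T_n\le2\sqrt m\,L_{m-1}$ in absolute value in regime \ref{M2}. With \eqref{eq:good} we obtain
\[
 |\langle s-Z^m_{t,i}\rangle_m|\ge(2\sqrt m-1)L_{m-1}>w_m,
\]
which proves the claim.

It follows from \eqref{eq:u} that, for $0\le t\le T_n$,
\[
 u_{t,i}\equiv-1\ \text{ on }[y_+(t)-w_n,y_+(t)),\qquad u_{t,i}\equiv1\ \text{ on }(y_-(t),y_-(t)+w_n].
\]
We apply Lemma~\ref{lem:wall} to these $2d$ walls. The conditional probability that \eqref{eq:cell} fails is at most $CT_ne^{-c_0w_n}\le Ce^{-c_0w_n/2}$. A second application of the Borel--Cantelli lemma concludes the proof.
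\end{proof}

\subsection{Prescribed trajectories}
\begin{theorem}[The walk follows any slow process]\label{thm:shadow}
Let $d\ge1$ and $\delta>0$, and consider either the discrete-time or the constant-speed walk. Let $\eps$ be given by \eqref{eq:eps}. Let $Y$ be any $\eps$-Lipschitz process with stationary ergodic increments and $Y_0=0$. Then there is an environment with the properties in Lemma~\ref{lem:env}, defined jointly with $Y$, such that almost surely
\[
 |X_t-Y_t|\le(\log t)(\log\log t)^4\qquad\text{for all sufficiently large }t .
\]
\end{theorem}
\begin{proof}
We use regime \ref{M1}, in which $W^n=0$. For large $t$, choose $n$ with $T_{n-1}<t\le T_n$. Then $w_{n-1}\le2c_0^{-1}\log t$, and Lemma~\ref{lem:cell} gives
\[
 |X_t-Y_t|\le L_n=n^2(n-1)^2w_{n-1}\le2c_0^{-1}n^4\log t .
\]
Since $n^{-1}\log w_{n-1}\to\infty$, we have $n=o(\log\log t)$, and the claim follows.
\end{proof}

The choice $Y\equiv0$ already answers \cite[Problem~1.6]{BR18}. The environment is then uniformly elliptic, mixing in time, invariant under all lattice symmetries and i.i.d.\ at each time. Nevertheless $X_t/\sqrt t\to0$ almost surely. Thus no centring leads to a non-degenerate Gaussian limit for the quenched law, even if the centring may depend on the environment.

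\begin{rem}[Size of the error]
In discrete time, the factor $\log t$ cannot be improved. Each step equals $e_1$ with conditional probability at least $1/(2d(1+\delta))$. Almost surely, for all large $t$, the walk therefore makes $c\log t$ consecutive such steps before time $t$. As $\eps\le\frac14$, this forces $\max_{s\le t}|X_s-Y_s|\ge c'\log t$.
\end{rem}

\begin{cor}[Arbitrary scaling exponents]\label{cor:fbm}
Let $d\ge1$, $\delta>0$ and $H\in(0,1)$. There is a time-mixing environment as in Lemma~\ref{lem:env}, with all lattice symmetries, in which the discrete-time walk has the following property. Under $\P$, the finite-dimensional distributions of $(n^{-H}X_{\lfloor nt\rfloor})_{t\ge0}$ converge to those of a positive multiple of $d$-dimensional fractional Brownian motion with Hurst index $H$.
\end{cor}
\begin{proof}
As the increments of the $d$ coordinates of $Y$, we take independent copies of the sequence in Theorem~\ref{thm:A3}, multiplied by $\eps$. Then we apply Theorem~\ref{thm:shadow}.
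\end{proof}

For $H=\frac12$, the annealed limit is a non-degenerate Brownian motion. However, two walks which are conditionally independent given the environment stay within distance $o(\sqrt t)$ of each other. So an annealed central limit theorem does not imply the quenched one for this model.

\subsection{Failure of the law of large numbers}
\begin{theorem}[No asymptotic velocity]\label{thm:nospeed}
Let $d\ge1$ and $\delta>0$, and consider either the discrete-time or the constant-speed walk. There is a stationary environment with values in $\{1,1+\delta\}$ which is i.i.d.\ at each time, mixing in time and invariant under all lattice symmetries, and in which the following holds. Almost surely, every point of $[-\eps,\eps]^d$ is a limit point of $X_t/t$ as $t\to\infty$. Moreover, along a deterministic sequence of times, $X_t/t$ converges in law under $\P$ to the uniform distribution on this cube.
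\end{theorem}
\begin{proof}
We use regime \ref{M2}. By Lemma~\ref{lem:cell}, almost surely for large $n$,
\[
 |X_{T_n}/T_n-W^n|\le1/\lfloor\sqrt n\rfloor .
\]
The variables $W^n$ are independent and uniform on the cube, so almost surely they accumulate at each of its points. Both claims follow.
\end{proof}

\begin{cor}[No invariant density]\label{cor:inv}
In the setting of Theorem~\ref{thm:nospeed}, consider the environment seen from the particle, $t\mapsto a_{t+\cdot}(X_t+\cdot)$. It has no invariant probability measure which is absolutely continuous with respect to the law of the environment.
\end{cor}
\begin{proof}
If the environment were drawn from such a measure, $X$ would have stationary integrable increments. By Birkhoff's theorem, $X_n/n$ would converge almost surely along the integers. By absolute continuity, this would happen with positive probability under $\P$. This contradicts the behaviour along the integer times $T_n$ found above.
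\end{proof}

\section{Environments with independent edges}\label{sec:indep}
The preceding environments have long-range correlations in space--time. We now show that, for $d=1$, the invariance principle also fails if different edges evolve independently. In this section, the edge $\{x,x+1\}$ is labelled by $x$.

\subsection{Pulsating edges}
Fix a set $A=\{\alpha_1,\dots,\alpha_4\}$ of four distinct numbers in $[1,1+\delta]$. For signed measures $\mu,\mu'$ on $A$ we define the antisymmetric form
\[
 F(\mu,\mu')=\sum_{j,k=1}^4F_{jk}\,\mu(\alpha_j)\,\mu'(\alpha_k),\qquad F_{jk}=\frac{\alpha_k-\alpha_j}{\alpha_k+\alpha_j}.
\]
If the conductances to the left and to the right of a site are independent with laws $\mu$ and $\mu'$, the mean step from this site is $F(\mu,\mu')$.

\begin{lemma}[A circle of laws]\label{lem:dice}
There are $b\in(0,\frac12]$ and a continuous $2\pi$-periodic family $(\mu_\theta)_{\theta\in\R}$ of probability measures on $A$ such that
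\[
 F(\mu_\theta,\mu_{\theta'})=b\sin(\theta'-\theta)\qquad\text{for all }\theta,\theta'.
\]
\end{lemma}
\begin{proof}
Schur's Pfaffian identity, which for four variables is checked by expansion, reads
\[
 F_{12}F_{34}-F_{13}F_{24}+F_{14}F_{23}=\prod_{j<k}F_{jk}.
\]
The right-hand side is non-zero, so $F$ is non-degenerate. Let $m$ be the uniform distribution on $A$. Let $m^*$ be the signed measure with $F(m^*,\mu)=\mu(A)$ for all $\mu$. Since $F(m^*,m)=1$, the form is non-degenerate on the span of $m$ and $m^*$. It is therefore also non-degenerate on the $F$-orthogonal complement of this span, which has dimension two.

We choose a basis $f,g$ of the complement with $b:=F(f,g)>0$. Both $f$ and $g$ have total mass zero. After multiplying them by a small constant, we have $b\le\frac12$, and
\[
 \mu_\theta=m+f\cos\theta+g\sin\theta
\]
is a probability measure for all $\theta$. The formula follows from $F(m,f)=F(m,g)=0$.
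\end{proof}

Let $\Phi(\theta,\cdot)\colon(0,1)\to A$ be the quantile function of $\mu_\theta$. We fix a small irrational period $p\in(0,1)$. Let $(\theta_x)_{x\in\Z}$ be uniform on $[0,2\pi)$ and $(U_{x,k})_{x,k\in\Z}$ uniform on $(0,1)$, all independent. For $t\in\R$ we set
\begin{equation}\label{eq:gates}
 \phi_x(t)=\theta_x+2\pi t/p,\qquad a_t(x)=\Phi\big(\phi_x(t),U_{x,\lfloor\phi_x(t)/2\pi\rfloor}\big).
\end{equation}
The discrete-time walk uses the restriction of this environment to $t\in\Z$.

The edge processes $(a_t(x))_t$ are independent and identically distributed. Each is stationary and ergodic, being a factor of the suspension flow of a Bernoulli shift. At integer times, and given $\theta_x$, the values $a_t(x)$ are independent with laws $\mu_{\phi_x(t)}$, because $p<1$. The restriction to $\Z$ thus has the law of a factor of the product of an irrational rotation and a Bernoulli shift. Hence it is ergodic too.

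By Lemma~\ref{lem:dice}, given $\theta=(\theta_x)_x$, the mean of a step from $x$ which uses previously unused variables $U$ is
\begin{equation}\label{eq:bx}
 b_x=b\sin(\theta_x-\theta_{x-1}),
\end{equation}
whatever the time of the step. The differences $\theta_x-\theta_{x-1}$ are independent and uniform modulo $2\pi$. So the variables
\[
 v^0(x)=\log\frac{1-b_x}{1+b_x}
\]
are i.i.d.\ and symmetric, with $|v^0(x)|\le\log3$. Their variance $\sigma_0^2>0$ does not depend on $p$.

\begin{theorem}[Sinai's law for the discrete-time walk]\label{thm:sinai}
In the environment \eqref{eq:gates}, the discrete-time walk is such that $\sigma_0^2X_t/(\log t)^2$ converges in law under $\P$ to the non-degenerate limit of Theorem~\ref{thm:A1}.
\end{theorem}
\begin{proof}
Given $\theta$, the fields $a_t$ with $t\in\Z$ are independent. Hence, given $\theta$, the walk is a time-homogeneous Markov chain which steps from $x$ to $x+1$ with probability $(1+b_x)/2$. Theorem~\ref{thm:A1} applies to it.
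\end{proof}

\subsection{The constant-speed walk}
The constant-speed walk may use the same variable $U_{x,k}$ more than once. We therefore group its jumps into cycles. Let $\rho_0=0$. Let $\rho_{k+1}$ be the first $t\in p\Z$ such that there is at least one jump in $(\rho_k,t]$ and none in $(t-p,t]$. Let $N_k$ be the number of jumps in $(\rho_k,\rho_{k+1}]$.

The pairs $(\rho_{k+1}-\rho_k,N_k)$ are i.i.d.\ and depend only on the Poisson process of jump times. A gap longer than $2p$ between two jumps ends the cycle. With $\eta=2p$, we thus have
\begin{equation}\label{eq:N}
 \P(N_0>n)\le\eta^n,\qquad \E\rho_1<\infty .
\end{equation}
The variables $U$ in use after time $\rho_k$ differ from those in use up to time $\rho_k-p$. Moreover, $\phi_x(\rho_k)\equiv\theta_x$ modulo $2\pi$. Consequently, given $\theta$, the sequence $\xi_k=X_{\rho_k}$ is a time-homogeneous Markov chain. We denote its kernel by $Q=Q_\theta$ and put, for $j\ge0$,
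\[
 R_j(x)=Q(x,[x+j+1,\infty)),\qquad \Lambda_j(x)=Q(x,(-\infty,x-j-1]).
\]
By \eqref{eq:bx} and \eqref{eq:N},
\begin{equation}\label{eq:RL}
 \Big|R_0(x)-\frac{1+b_x}2\Big|\le\eta,\qquad\Big|\Lambda_0(x)-\frac{1-b_x}2\Big|\le\eta,\qquad R_j(x),\,\Lambda_j(x)\le\eta^j .
\end{equation}
A cycle starting at $x$ can only use the edge $z$ if it has at least $|x-z|$ jumps. Hence
\begin{equation}\label{eq:infl}
 \text{changing }\theta_z\text{ changes }R_j(x)\text{ and }\Lambda_j(x)\text{ by at most }\eta^{\max\{j,\,|x-z|-1\}}.
\end{equation}

\begin{lemma}[Effective potential]\label{lem:pot}
If $p$ is sufficiently small, there is a function $V=V_\theta\colon\Z\to\R$ with $V(0)=0$ and $|V(x)-V(x-1)|\le2$ which has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The function $\psi$ defined by $\psi(0)=0$ and $\psi(x+1)-\psi(x)=e^{V(x)}$ satisfies $Q\psi=\psi$.
\item For each choice of sign, $(n^{-1/2}V(\pm\lfloor ns\rfloor))_{s\in[0,1]}$ converges in law to a Brownian motion with variance $\sigma^2>0$.
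\end{enumerate}
\end{lemma}
\begin{proof}
We take $\eta\le e^{-20}$. The constants in this proof do not depend on $\eta$. By summation by parts, $Q\psi(x)=\psi(x)$ is equivalent to
\[
 \sum_{j\ge0}R_j(x)e^{V(x+j)}=\sum_{j\ge0}\Lambda_j(x)e^{V(x-1-j)} .
\]
In terms of $v(x)=V(x)-V(x-1)$, this is the fixed-point equation $v=\Psi_\theta(v)$ with
\[
 \Psi_\theta(v)(x)=\log\sum_{j\ge0}\Lambda_j(x)e^{-v(x-1)-\dots-v(x-j)}-\log\sum_{j\ge0}R_j(x)e^{v(x+1)+\dots+v(x+j)} .
\]
Both sums are at least $\frac18$. For $\|v\|_\infty,\|v'\|_\infty\le2$, we deduce from \eqref{eq:RL} that
\begin{gather}
 \|\Psi_\theta(v)-v^0\|_\infty\le C\eta,\label{eq:close}\\
 |\Psi_\theta(v)(x)-\Psi_\theta(v')(x)|\le16\sum_{k\ne0}(e^2\eta)^{|k|}\,|v(x+k)-v'(x+k)|.\label{eq:lip}
\end{gather}
Recall that $\|v^0\|_\infty\le\log3<2$. For small $\eta$, the map $\Psi_\theta$ is therefore a contraction of the ball $\{\|v\|_\infty\le2\}$ into itself. Its unique fixed point $v_\theta$ gives (i).

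By uniqueness, $\theta\mapsto v_\theta$ commutes with shifts. For the same reason, the reflection $\theta_x\mapsto\theta_{-x-1}$ turns $v_\theta(x)$ into $-v_\theta(-x)$. Hence $v_\theta$ is stationary with mean zero.

Next, let $\theta'$ differ from $\theta$ only at $z$. By \eqref{eq:infl},
\[
 |\Psi_{\theta'}(v_\theta)(x)-v_\theta(x)|\le16\sum_{j\ge0}e^{2j}\eta^{\max\{j,\,|x-z|-1\}}\le C4^{-|x-z|}.
\]
By \eqref{eq:lip}, the map $\Psi_{\theta'}$ also contracts the distance $\sup_x4^{|x-z|}|v(x)-v'(x)|$ by a factor $\frac12$. Iterating it from $v_\theta$, we obtain
\begin{equation}\label{eq:local}
 |v_{\theta'}(x)-v_\theta(x)|\le C4^{-|x-z|}.
\end{equation}
The Efron--Stein inequality now gives $\|v_\theta(0)-\E[v_\theta(0)\mid\theta_{-l},\dots,\theta_l]\|_2\le C4^{-l}$. Thus Theorem~\ref{thm:A2} applies in both directions, and it remains to show that $\sigma>0$.

By \eqref{eq:close} and \eqref{eq:local}, changing $\theta_z$ changes $v_\theta(x)-v^0(x)$ by at most
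\[
 C\min\{\eta,4^{-|x-z|}\}\le C\eta^{1/2}2^{-|x-z|}.
\]
Using the Efron--Stein inequality again, we find $\Var\sum_{x=1}^n(v_\theta(x)-v^0(x))\le C\eta n$. Therefore $\sigma\ge\sigma_0-C\eta^{1/2}$, which is positive for small $\eta$.
\end{proof}

\begin{theorem}[Sinai's scale for the constant-speed walk]\label{thm:csrw}
If $p$ is sufficiently small, the constant-speed walk in the environment \eqref{eq:gates} satisfies
\[
 \lim_{M\to\infty}\liminf_{t\to\infty}\P\Big(M^{-1}\le\frac{\sup_{s\le t}|X_s|}{(\log t)^2}\le M\Big)=1 .
\]
\end{theorem}
\begin{proof}
We have $|\psi(y)|\le e^{3|y|}$ and $Q(x,y)\le\eta^{|x-y|-1}$, where $\eta\le e^{-20}$ is now fixed. Given $\theta$, the sequence $\psi(\xi_k)$ is thus a square-integrable martingale. We write $\P_\theta$ and $\E_\theta$ for conditional probability and expectation given $\theta$.

We begin with the upper bound. For $x\ge0$, the identity $Q\psi=\psi$ yields
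\[
 Q|\psi|(x)-|\psi(x)|=2\sum_{y<0}Q(x,y)|\psi(y)|\le2\sum_{y<0}\eta^{|y|-1}e^{3|y|}\le C,
\]
and the same bound holds for $x<0$. Hence $\E_\theta|\psi(\xi_K)|\le CK$. With $K=\lceil2t\rceil$, Doob's inequality gives
\begin{equation}\label{eq:doob}
 \P_\theta\Big(\max_{k\le K}|\psi(\xi_k)|\ge t^2\Big)\le C/t .
\end{equation}
Let $n=\lceil M(\log t)^2\rceil$. Consider the event that the maxima of $V$ on $[0,n)$ and on $[-n,0)$ both exceed $2\log t$. By Lemma~\ref{lem:pot}(ii), its probability tends to one as $t\to\infty$ and then $M\to\infty$. On this event, $|\psi(y)|\ge t^2$ for $|y|\ge n$. So \eqref{eq:doob} shows that $\max_{k\le K}|\xi_k|<n$ with conditional probability at least $1-C/t$.

Each cycle contains a jump, so $\P(\rho_K>t)\to1$. By \eqref{eq:N}, also $\P(\max_{k<K}N_k\le\log t)\to1$. Together these events imply $\sup_{s\le t}|X_s|\le n+\log t$, which proves the upper bound.

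For the lower bound, let $n=\lceil M^{-1}(\log t)^2\rceil$. Consider the event that $|V|\le\frac1{20}\log t$ on $[-2n,2n]$. Its probability again tends to one as $t\to\infty$ and then $M\to\infty$. We fix $\theta$ in this event and let $\zeta$ be the first $k$ with $|\xi_k|\ge n$. For $|x|<n$,
\[
 \sum_yQ(x,y)(\psi(y)-\psi(x))^2\ge R_0(x)e^{2V(x)}\ge\tfrac18t^{-1/10},\qquad\sum_{|y|>2n}Q(x,y)\psi(y)^2\le Ce^{-n}.
\]
In the second estimate we used $|x-y|\ge|y|/2$. Moreover, $\psi^2\le4n^2t^{1/10}$ on $[-2n,2n]$. Optional stopping therefore gives, for every $k$,
\[
 \tfrac18t^{-1/10}\,\E_\theta[\zeta\wedge k]\le\E_\theta[\psi(\xi_{\zeta\wedge k})^2]\le4n^2t^{1/10}+Ce^{-n}\,\E_\theta[\zeta\wedge k].
\]
For large $t$ the last term can be absorbed, and we obtain $\E_\theta\zeta\le Cn^2t^{1/5}$. Hence $\P_\theta(\zeta>\sqrt t)\to0$, uniformly in these $\theta$. By \eqref{eq:N}, we also have $\P(\rho_{\lceil\sqrt t\rceil}\le t)\to1$. Together, the events $\zeta\le\sqrt t$ and $\rho_{\lceil\sqrt t\rceil}\le t$ imply $\sup_{s\le t}|X_s|\ge n$, which completes the proof.
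\end{proof}

\section{Conclusion}
We have shown that stationarity, ergodicity and uniform ellipticity do not imply an invariance principle for the discrete-time or the constant-speed walk among time-dependent conductances. This holds in every dimension and at every positive contrast. It remains true under the additional assumptions of lattice symmetry, mixing in time and independence at each fixed time, which do not even guarantee a law of large numbers. In dimension one, full independence of the edges does not help either. By contrast, the variable-speed walk is diffusive in each of our continuous-time environments, by \cite{BR18,Bis19}.

Two natural cases are not covered. The environments of Section~\ref{sec:model} mix very slowly, and we have not determined the mixing rate at which homogenisation is restored. We also do not know whether the invariance principle holds for independent, identically distributed, uniformly elliptic edge processes in dimension $d\ge2$.

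\begin{thebibliography}{ACDS18}
\bibitem[And14]{And14} S.~Andres. Invariance principle for the random conductance model with dynamic bounded conductances. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014).
\bibitem[ACDS18]{ACDS18} S.~Andres, A.~Chiarini, J.-D.~Deuschel and M.~Slowik. Quenched invariance principle for random walks with time-dependent ergodic degenerate weights. \emph{Ann. Probab.} 46 (2018).
\bibitem[BBT16]{BBT16} M.~Barlow, K.~Burdzy and \'A.~Tim\'ar. Comparison of quenched and annealed invariance principles for random conductance model. \emph{Probab. Theory Related Fields} 164 (2016).
\bibitem[Bil68]{Bil68} P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, 1968.
\bibitem[Bis19]{Bis19} M.~Biskup. An invariance principle for one-dimensional random walks among dynamical random conductances. \emph{Electron. J. Probab.} 24 (2019).
\bibitem[BP23]{BP23} M.~Biskup and M.~Pan. An invariance principle for one-dimensional random walks in degenerate dynamical random environments. \emph{Electron. J. Probab.} 28 (2023).
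\bibitem[BR18]{BR18} M.~Biskup and P.-F.~Rodriguez. Limit theory for random walks in degenerate time-dependent random environments. \emph{J. Funct. Anal.} 274 (2018). arXiv:1703.02941.
\bibitem[BHT20]{BHT20} O.~Blondel, M.~R.~Hil\'ario and A.~Teixeira. Random walks on dynamical random environments with nonuniform mixing. \emph{Ann. Probab.} 48 (2020).
\bibitem[BG08]{BG08} E.~Bolthausen and I.~Goldsheid. Lingering random walks in random environment on a strip. \emph{Comm. Math. Phys.} 278 (2008).
\bibitem[BZZ06]{BZZ06} M.~Bramson, O.~Zeitouni and M.~P.~W.~Zerner. Shortest spanning trees and a counterexample for random walks in random environments. \emph{Ann. Probab.} 34 (2006).
\bibitem[CS26]{CS26} E.~Couillard and C.~Scali. The constant speed random walk on dynamical conductances. Preprint, 2026. arXiv:2610.04598.
\bibitem[Dav70]{Dav70} Yu.~A.~Davydov. The invariance principle for stationary processes. \emph{Theory Probab. Appl.} 15 (1970).
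\bibitem[DKL08]{DKL08} D.~Dolgopyat, G.~Keller and C.~Liverani. Random walk in Markovian environment. \emph{Ann. Probab.} 36 (2008).
\bibitem[HK16]{HK16} R.~Huang and T.~Kumagai. Stability and instability of Gaussian heat kernel estimates for random walks among time-dependent conductances. \emph{Electron. Commun. Probab.} 21 (2016).
\bibitem[Kes86]{Kes86} H.~Kesten. The limit distribution of Sinai's random walk in random environment. \emph{Physica A} 138 (1986).
\bibitem[Rat96]{Rat96} Nonstationary transport by internal white noise and ``localization'' in ratchets. Preprint, 1996. arXiv:cond-mat/9609246.
\bibitem[RV13]{RV13} F.~Redig and F.~V\"ollering. Random walks in dynamic random environments: a transference principle. \emph{Ann. Probab.} 41 (2013).
\bibitem[Rei02]{Rei02} P.~Reimann. Brownian motors: noisy transport far from equilibrium. \emph{Phys. Rep.} 361 (2002).
\bibitem[Sin82]{Sin82} Ya.~G.~Sinai. The limiting behavior of a one-dimensional random walk in a random medium. \emph{Theory Probab. Appl.} 27 (1982).
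\bibitem[Taq75]{Taq75} M.~S.~Taqqu. Weak convergence to fractional Brownian motion and to the Rosenblatt process. \emph{Z. Wahrsch. Verw. Gebiete} 31 (1975).
\bibitem[ZM01]{ZM01} M.~P.~W.~Zerner and F.~Merkl. A zero--one law for planar random walks in random environment. \emph{Ann. Probab.} 29 (2001).
\end{thebibliography}

\appendix
\section{Classical limit theorems}\label{app}
We state the three known results which were used above.

\begin{theorem}[Sinai's walk, \cite{Sin82,Kes86}]\label{thm:A1}
Let $(q_x)_{x\in\Z}$ be i.i.d.\ with values in a compact subset of $(0,1)$. Assume that $\log\frac{1-q_0}{q_0}$ has mean zero and variance $\sigma_0^2>0$. Let $X$ start at $0$ and step from $x$ to $x+1$ with probability $q_x$, and to $x-1$ otherwise. Then, under the annealed measure, $\sigma_0^2X_t/(\log t)^2$ converges in law to a distribution which has a density and does not depend on the law of $q_0$.
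\end{theorem}

\begin{theorem}[Functions of independent variables, {\cite[Theorem~21.1]{Bil68}}]\label{thm:A2}
Let $(\theta_x)_{x\in\Z}$ be i.i.d., and let $v(x)=G((\theta_{x+z})_{z\in\Z})$ be centred and square-integrable. Assume that
\[
 \sum_{l\ge1}\big\|v(0)-\E[v(0)\mid\theta_{-l},\dots,\theta_l]\big\|_2<\infty .
\]
Then $\sigma^2=\lim_nn^{-1}\Var\sum_{x=1}^nv(x)$ exists. If $\sigma>0$, the process $(n^{-1/2}\sum_{1\le x\le ns}v(x))_{s\in[0,1]}$ converges in law in the Skorokhod space to a Brownian motion with variance $\sigma^2$.
\end{theorem}

\begin{theorem}[Fractional limits of bounded sequences, \cite{Dav70,Taq75}]\label{thm:A3}
Let $H\in(0,1)$, and let $(\chi_k)_{k\in\Z}$ be i.i.d.\ symmetric signs. Define a sequence $(g_k)_{k\in\Z}$ as follows.
\begin{enumerate}[label=(\roman*)]
\item If $H<\frac12$, let $g_k=\frac12\chi_k+\frac12\sum_{j\ge1}\big((j+1)^{H-1/2}-j^{H-1/2}\big)\chi_{k-j}$.
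\item If $H=\frac12$, let $g_k=\chi_k$.
\item If $H>\frac12$, let $g_k$ be the sign of the $k$-th unit increment of a fractional Brownian motion with Hurst index $H$.
\end{enumerate}
This sequence is stationary, mixing, symmetric and bounded by one. The finite-dimensional distributions of $(n^{-H}\sum_{1\le k\le nt}g_k)_{t\ge0}$ converge to those of a positive multiple of fractional Brownian motion with Hurst index $H$.
\end{theorem}

\end{document}
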